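\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Xmin}{X_{\min}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\s}{\mathfrak s}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[Smooth invariance of the minimal canonical class]
{A short proof of the smooth invariance of the minimal canonical class
and the $(-1)$-curves of a K\"ahler surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Brussee and of Friedman and Morgan, the oriented smooth
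manifold underlying a K\"ahler surface of non-negative Kodaira dimension
determines, up to sign, the canonical class of the minimal model and the
classes of the $(-1)$-curves. We deduce this, with integer coefficients
and including $p_g=0$, from one fact: the canonical $\Spinc$ structures of
two K\"ahler structures on a $4$-manifold differ by an effective divisor,
provided that for $b_+=1$ the K\"ahler classes have positive product.
This fact is proved by counting one explicit monopole modulo $2$.
The proof uses no blow-up formula, wall crossing or classification of
surfaces, and it does not distinguish between Kodaira dimensions.
\end{abstract}

\maketitle

Let $X$ be a compact connected K\"ahler surface of Kodaira dimension
$\kappa(X)\ge0$. The map $\pi\colon X\to\Xmin$ to its minimal model is a
composition of $m\ge 0$ blow-ups, and the canonical class of $X$ splits as
\[
   K=\Kmin+E_1+\dots+E_m\in H^2(X,\Z).
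\]
Here $\Kmin$ is the pullback of the canonical class of $\Xmin$, and $E_i$
is the class of the total transform of the $i$-th exceptional curve. As in
\cite{Br}, these total transforms are the \emph{$(-1)$-curves} of $X$; some
are reducible if infinitely near points have been blown up. A
\emph{$(-1)$-sphere} is a smoothly embedded $2$-sphere of self-intersection
$-1$. Homology classes are always replaced by their Poincar\'e duals.

Friedman and Morgan conjectured that this splitting is visible, up to
signs, in the smooth topology of $X$. For $p_g>0$ this was settled soon
after Witten introduced the monopole equations \cite{Wi}; see \cite{Fr}
for the history. The general case is due to Brussee \cite[Theorem 1]{Br}
and to Friedman and Morgan \cite{FM}. The purpose of this note is to give a
simpler proof.

\begin{Theorem}\label{main}
Let $X$ be a K\"ahler surface with $\kappa(X)\ge0$.
\begin{enumerate}
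\item\label{maina} If $X'$ is another such surface and $f\colon X\to X'$ is
an orientation preserving diffeomorphism, then $f^*\Kmin'=\pm\Kmin$ in
$H^2(X,\Z)$.
\item\label{mainb} The class in $H^2(X,\Z)$ of any $(-1)$-sphere is one of
$\pm E_1,\dots,\pm E_m$.
\end{enumerate}
\end{Theorem}

We recall two known consequences. The second shows that the assumption
$\kappa(X')\ge0$ in part~\eqref{maina} holds automatically.

\begin{Corollary}\label{spheres}
In a K\"ahler surface with $\kappa\ge0$, a smoothly embedded sphere of
non-negative self-intersection has integral class zero.
\end{Corollary}

\begin{Corollary}\label{kodaira}
K\"ahler surfaces related by an orientation preserving diffeomorphism have
the same Kodaira dimension.
\end{Corollary}

The proofs in \cite{Br} and \cite{FM} first describe a whole set of
Seiberg--Witten basic classes and then recover $\Kmin$ and the $E_i$ from
it. The hard case is $p_g=0$, where the invariants depend on a chamber.
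Friedman and Morgan analyse the chambers and the changes between them.
Brussee builds an extra condition into the definition of a basic class and
verifies it for the canonical class case by case, using the canonical
bundle formula for elliptic surfaces and a positive dimensional moduli
space for surfaces of general type. Both papers use a blow-up formula and
the existence theorem of Kazdan and Warner. The symplectic versions of Li
\cite{Li} and of Li and Liu \cite{LL} rest on Taubes' construction of
pseudoholomorphic curves from monopoles.

Here we determine no set of basic classes. We only compare the canonical
$\Spinc$ structures of two K\"ahler structures
(Proposition~\ref{effective}). Comparing $X$ with its mirror images in two
suitably chosen $(-1)$-spheres gives part~\eqref{mainb}. Comparing $X$ with
$X'$ in both orders gives part~\eqref{maina}. Torsion needs no separate
treatment, because an effective torsion class is zero. The only result
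quoted from gauge theory is that the number of monopoles modulo $2$ is well
defined (Theorem~\ref{parity}). We do not reprove the further results of
\cite{Br,FM} on multiple fibres and on general negative definite summands.

The ingredients are all known. Proposition~\ref{effective} combines
Witten's description of monopoles on a K\"ahler surface \cite{Wi} with the
perturbation and the count for the canonical structure found in Taubes
\cite{Ta1} and LeBrun \cite{Le}. A numerical version for symplectic forms
is recorded in \cite[Theorem 2.4]{LL}. Reflections in $(-1)$-spheres are
used in \cite{Br,FM}, and Lemma~\ref{reflection} is in \cite{Br}. The idea
of obtaining a curve from a smooth $(-1)$-sphere by way of the monopole
equations goes back to Taubes \cite{Ta2}, and it has a forerunner in
Donaldson theory in \cite{Br0}. Okonek and Teleman \cite{OT} play different
choices of signs of the $E_i$ against each other. Controlling torsion by
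differences of $\Spinc$ structures is attributed to Kronheimer in
\cite{FM}. Our last step for $b_+>1$ is the numerical connectedness
argument of \cite{Br}. What I have not seen elsewhere is the deduction, in
Section~\ref{prep}, of the whole theorem from Proposition~\ref{effective}
alone.

\section{Preparation}\label{prep}

The corollaries follow from Theorem~\ref{main} by the usual arguments
(compare \cite{Br}). They are not used afterwards.

\begin{proof}[Proof of the corollaries]
Let $S$ be a sphere with $S^2=n\ge0$. Blow up $n+1$ distinct points outside
$S$, and join $S$ by tubes to the new exceptional curves $F_0,\dots,F_n$.
This gives a $(-1)$-sphere of class $e=S+F_0+\dots+F_n$. Since
$e\cdot F_0=-1$ and different $(-1)$-curves are orthogonal,
Theorem~\ref{main}\eqref{mainb} gives $e=F_0$. Hence $n=0$ and the class
of $S$ vanishes. This is Corollary~\ref{spheres}.

For Corollary~\ref{kodaira}, and only here, we use the classification of
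surfaces \cite[Chapter VI]{BPV}. A K\"ahler surface with $\kappa=-\infty$
is $\PP^2$ or maps to a curve with general fibre $\PP^1$. A line or a
general fibre is a sphere of the kind that Corollary~\ref{spheres}
excludes, so the condition $\kappa\ge0$ is preserved. Under this condition,
$\kappa=2$ if and only if $\Kmin^2>0$, and $\kappa=0$ if and only if
$\Kmin$ is torsion. Now apply Theorem~\ref{main}\eqref{maina}.
\end{proof}

Let $M$ be a closed connected oriented $4$-manifold. The set of isomorphism
classes of $\Spinc$ structures on $M$ does not depend on a metric, and
orientation preserving diffeomorphisms act on it. Twisting by line bundles
makes it a torsor under $H^2(M,\Z)$. Thus two structures have a difference
$\s'-\s\in H^2(M,\Z)$, and
\[
   2(\s'-\s)=c_1(\s')-c_1(\s).
\]
A K\"ahler surface $X$ has a canonical structure $\s_X$, with spinor
bundles $\Lambda^{0,0}\oplus\Lambda^{0,2}$ and $\Lambda^{0,1}$ and with
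$c_1(\s_X)=-K$. We call $x\in H^2(X,\Z)$ \emph{effective on $X$} if it is
the class of an effective divisor, possibly the empty one. We use the same
letter for a K\"ahler form and for its class.

Gauge theory enters only through the next statement, which is proved in
Section~\ref{kahler}.

\begin{Proposition}\label{effective}
Let $(X,\omega)$ and $(X',\omega')$ be K\"ahler surfaces with the same
underlying oriented smooth manifold. If $b_+=1$, assume that
$\omega\cdot\omega'>0$. Then $\s_{X'}-\s_X$ is effective on $X$.
\end{Proposition}

We need a few standard facts about a K\"ahler surface $(X,\omega)$ with
$\kappa\ge0$ \cite{BPV}. The class $K$ is characteristic, and
$K^2=2\chi+3\sigma$, where $\chi$ is the topological Euler characteristic
and $\sigma$ the signature. There is an orthogonal decomposition
\[
  H^2(X,\Z)=\pi^*H^2(\Xmin,\Z)\oplus\Z E_1\oplus\dots\oplus\Z E_m,
  \qquad E_i^2=-1 .
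\]
If $x=a+\sum b_iE_i$ is effective, with $a$ in the first summand, then
\begin{enumerate}
\item[(A)] $x\cdot\omega>0$, unless $x=0$ in $H^2(X,\Z)$;
\item[(B)] $a$ is effective, and $\Kmin\cdot x=\Kmin\cdot a\ge0$.
\end{enumerate}
Indeed, a non-empty effective divisor has positive area, which gives (A).
If $x$ is the class of $D$, then $a$ is the class of $\pi^*\pi_*D$, so (B)
holds because $K_{\Xmin}$ is nef. (A positive multiple of $K_{\Xmin}$ is
effective. An irreducible curve on which it is negative would therefore
have negative square, and by adjunction could be blown down.)

A real quadratic space is \emph{Lorentzian} if it has signature $(1,n)$.
Examples are $H^{1,1}(X,\R)$, by the Hodge index theorem, and $H^2(M,\R)$
when $b_+=1$.

\begin{Lemma}\label{cone}
In a Lorentzian space, let $h^2>0$, and let $x,y$ satisfy $x^2,y^2\ge0$,
$x\cdot h>0$ and $y\cdot h>0$. Then $x\cdot y\ge0$, and equality implies
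that $y$ is a positive multiple of $x$.
\end{Lemma}

\begin{proof}
Rescale $y$ so that $x-y$ lies in the negative definite space $h^\perp$,
and use $2x\cdot y=x^2+y^2-(x-y)^2$.
\end{proof}

In particular the cone $\{x^2>0\}$ has two components, and two of its
vectors lie in the same component exactly when their product is positive.

Let $\E\subset H^2(M,\Z)$ be the set of classes of oriented $(-1)$-spheres.
It is stable under $e\mapsto-e$ and under orientation preserving
diffeomorphisms. For $M=X$ it contains every $E_i$, since the $i$-th
exceptional curve can be moved by a smooth isotopy off the finitely many
points over which later blow-ups take place.

\begin{Lemma}\label{reflection}
For each $e\in\E$ there is an orientation preserving diffeomorphism
$\rho_e$ of $M$ such that
\[
   \rho_e^*x=x+2(x\cdot e)e,\qquad \rho_e^*\s-\s=(c_1(\s)\cdot e)e
\]
for all $x\in H^2(M,\Z)$ and all $\Spinc$ structures $\s$.
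\end{Lemma}

\begin{proof}
A tubular neighbourhood $N$ of the sphere is, as an oriented manifold, the
blow-up of the unit ball of $\C^2$ at the origin. Choose a smooth path
$c_r$ in the connected group $SO(4)$ which is complex conjugation for
$r\le1/3$ and the identity for $r\ge2/3$. The map $z\mapsto c_{|z|}z$ lifts
to $N$, and extends by the identity to a diffeomorphism $\rho_e$ of $M$. It
preserves the orientation of $M$ and maps the sphere to itself with degree
$-1$.

Since $\rho_e$ is the identity near $M\setminus\operatorname{int}N$, both
$\rho_e^*x-x$ and $\rho_e^*\s-\s$ are Chern classes of line bundles that
are trivial there. So they come from
$H^2(M,M\setminus\operatorname{int}N;\Z)$. This group is generated by the
Thom class, so both are integer multiples of $e$. The first multiple is
determined by $\rho_e^*x\cdot e=-x\cdot e$. The second is then determined
by $2(\rho_e^*\s-\s)=\rho_e^*c_1(\s)-c_1(\s)$, since $e$ has infinite
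order.
\end{proof}

For a K\"ahler class $\omega$ the lemma gives
\begin{equation}\label{samecone}
   \omega\cdot\rho_e^*\omega=\omega^2+2(\omega\cdot e)^2>0 .
\end{equation}
So Proposition~\ref{effective} applies to $X$ and to the pullback of its
K\"ahler structure by $\rho_e$, whose canonical $\Spinc$ structure is
$\rho_e^*\s_X$. We conclude that
\begin{equation}\label{key}
   -(K\cdot e)\,e\quad\text{is effective on $X$ for every $e\in\E$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{mainb}]
Let $e=a+\sum b_iE_i\in\E$, with $a\in\pi^*H^2(\Xmin,\Z)$. Replacing $e$ by
$-e$ if necessary, we may assume that $\Kmin\cdot a\ge0$. The reflection
$\rho_{E_i}$ changes the sign of $b_i$ and nothing else. Applying such
reflections to $e$ and to $-e$, we see that both classes
\[
   e_\pm=\pm a-\sum|b_i|E_i
\]
lie in $\E$. They satisfy $K\cdot e_\pm=\pm\Kmin\cdot a+\sum|b_i|$.

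The number $k=K\cdot e_+$ is non-negative, and it is odd because $K$ is
characteristic. So $k>0$. By \eqref{key} the class $-ke_+$ is effective.
By (B), $-ka$ is effective and $\Kmin\cdot a\le0$. Hence
$\Kmin\cdot a=0$, and therefore
\[
   K\cdot e_-=\sum|b_i|=k .
\]
Now \eqref{key} and (B), applied to $e_-$, show that $ka$ is effective as
well. By (A) it follows that $ka=0$.

Thus $a^2=0$, and $e^2=-1$ becomes $\sum b_i^2=1$. Then $k=\sum|b_i|=1$.
So $a=0$ in $H^2(X,\Z)$, and $e=\pm E_i$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\eqref{maina}]
Use $f$ to regard $(X,\omega)$ and $(X',\omega')$ as two K\"ahler
structures on one oriented manifold. By part~\eqref{mainb}, applied to
both,
\[
   \{\pm E_i\}=\E=\{\pm E'_j\}.
\]
So $m=m'$, and we may number the classes so that $E_i'=\pm E_i$. It follows
that $\Kmin^2=2\chi+3\sigma+m=(\Kmin')^2$.

We can modify $X'$ in two ways without changing the orientation. Passing to
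the conjugate complex structure changes the signs of $\omega'$, of
$\Kmin'$ and of all the $E_i'$. Pulling back by $\rho_{E_i}$ changes the
sign of $E_i'$ and fixes $\Kmin'$ and the other $E'_j$; if $b_+=1$, it
keeps $\omega'$ in its component of the positive cone, by
\eqref{samecone}. First conjugating if necessary, and then reflecting, we
obtain a K\"ahler structure $(X_+,\omega_+)$ such that
\[
   K_{X_+}=L+\sum E_i\ \text{ with }L\in\{\Kmin',-\Kmin'\},
   \qquad \omega\cdot\omega_+>0\ \text{ if }b_+=1 .
\]
Let $(X_-,\omega_-)$ be obtained from $X_+$ by conjugating and then
reflecting in all the $E_i$. Then $K_{X_-}=-L+\sum E_i$, and
$\omega_++\omega_-$ is a real linear combination of the $E_i$. Put
\[
   D_\pm=\s_{X_\pm}-\s_X,\qquad\text{so that}\qquad
   2D_\pm=\Kmin\mp L\quad\text{in }H^2(X,\Z).
\]
It suffices to prove that $D_+=0$ or $D_-=0$. Suppose that neither
vanishes. Since $L^2=\Kmin^2$ and $L\cdot E_i=0$, we have
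\[
   D_\pm^2=\Kmin\cdot D_\pm,\qquad D_+\cdot D_-=0,\qquad D_\pm\cdot E_i=0 .
\]

Apply Proposition~\ref{effective} to $X$ and $X_+$ in both orders. It shows
that $D_+$ is effective on $X$ and that $-D_+$ is effective on $X_+$. By
(A) and (B),
\begin{equation}\label{plus}
   D_+^2\ge0,\qquad D_+\cdot\omega>0,\qquad D_+\cdot\omega_+<0 .
\end{equation}
If $b_+=1$, this contradicts Lemma~\ref{cone} for $h=\omega$, $x=D_+$ and
$y=\omega_+$.

If $b_+>1$, the proposition also applies to $X$ and $X_-$ in both orders,
and gives
\begin{equation}\label{minus}
   D_-^2\ge0,\qquad D_-\cdot\omega>0,\qquad
   D_-\cdot\omega_+=-D_-\cdot\omega_->0 .
\end{equation}
The classes $D_\pm$ are effective on $X$, so their real images lie in
$H^{1,1}(X,\R)$. They are orthogonal, so by Lemma~\ref{cone} they are
positive multiples of each other. But by \eqref{plus} and \eqref{minus}
their products with $\omega_+$ have opposite signs. This is again a
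contradiction.
\end{proof}

\section{Seiberg--Witten invariants modulo 2}

We recall the definition of the invariant, in the conventions of
\cite[\S1]{Le}. Let $M$ have $b_+\ge1$, and let $\s$ be the $\Spinc$
structure of some almost complex structure compatible with the orientation.
Choose a Riemannian metric $g$ and a real self-dual $2$-form $\eps$, and
let $W^\pm$ be the spinor bundles. The monopole equations for a unitary
connection $A$ on $\det W^+$ and a section $\phi$ of $W^+$ are
\begin{equation}\label{SW}
   D_A\phi=0,\qquad iF_A^++q(\phi)=\eps .
\end{equation}
Here $D_A$ is the Dirac operator and $q\colon W^+\to\Lambda^+$ is the
standard quadratic map. The gauge group $C^\infty(M,U(1))$ acts on the
solutions.

The pair $(g,\eps)$ is \emph{admissible} if
\begin{equation}\label{disc}
   2\pi\,c_1(\s)\cdot[h]-\int_M\eps\wedge h
\end{equation}
is non-zero for some $g$-self-dual harmonic form $h$. Then no solution has
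$\phi\equiv0$. If $b_+=1$, fix a component of the positive cone in
$H^2(M,\R)$ and take $[h]$ in it. This determines $h$ up to a positive
factor, and we call the sign of \eqref{disc} the \emph{sign} of the pair.

A solution with $\phi\not\equiv0$ is \emph{non-degenerate} if every
solution of the linearised equations is tangent to the gauge orbit. The
deformation complex has index $\frac14(c_1(\s)^2-2\chi-3\sigma)=0$, so this
is equivalent to surjectivity of the linearisation.

\begin{Theorem}[\cite{Wi,KM}; see {\cite[\S1]{Le}} for this form]
\label{parity}
Let $(g_0,\eps_0)$ and $(g_1,\eps_1)$ be admissible pairs for which all
solutions of \eqref{SW}, if there are any, are non-degenerate. If $b_+=1$,
assume that the pairs have the same sign. Then the two numbers of solutions
up to gauge are finite and congruent modulo $2$.
\end{Theorem}

This is the compactness and cobordism statement on which the definition of
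the Seiberg--Witten invariant rests. It involves no complex geometry.

\section{Seiberg--Witten invariants of K\"ahler surfaces}\label{kahler}

Let $(X,\omega)$ be any K\"ahler surface, with metric $g$. Let
$\s=\s_X+\ell$, and let $\LL$ be a hermitian line bundle with
$c_1(\LL)=\ell$. Then $W^+=(\Lambda^{0,0}\oplus\Lambda^{0,2})\otimes\LL$.
Connections $A$ on $\det W^+$ correspond to unitary connections $B$ on
$\LL$, with $F_A=F_0+2F_B$, where $F_0$ is the curvature of the Chern
connection on the anticanonical bundle. Write $\phi=2(\alpha,\beta)$. Then
$D_A\phi$ is a non-zero constant multiple of
$\dbar_B\alpha+\dbar_B^*\beta$, and
\[
   q(\phi)=(|\alpha|^2-|\beta|^2)\,\omega
           +4\operatorname{Im}(\bar\alpha\beta);
\]
see \cite[\S1]{Le} or \cite[Chapter 7]{Mo}. We take the perturbation
$\eps_t=iF_0^++t\omega$. Let $\Lambda$ be contraction with $\omega$, so
that $\Lambda\omega=2$. The equations \eqref{SW} become
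\begin{align}
   \dbar_B\alpha+\dbar_B^*\beta&=0,\label{k1}\\
   F_B^{0,2}&=\bar\alpha\beta,\label{k2}\\
   i\Lambda F_B&=t-|\alpha|^2+|\beta|^2 .\label{k3}
\end{align}
The form $\omega$ is self-dual and harmonic, and for $h=\omega$ the number
\eqref{disc} equals
\begin{equation}\label{kdisc}
   4\pi\,\ell\cdot\omega-t\,\omega^2 .
\end{equation}

\begin{Lemma}\label{section}
If \eqref{kdisc} is negative, then for every solution $\dbar_B$ is a
holomorphic structure on $\LL$, $\alpha$ is a non-zero holomorphic section,
and $\beta=0$. In particular, if a solution exists then $\ell$ is
effective.
\end{Lemma}

\begin{proof}
Applying $\dbar_B$ to \eqref{k1} and using \eqref{k2} gives
$|\alpha|^2\beta+\dbar_B\dbar_B^*\beta=0$. Taking the $L^2$ product with
$\beta$, we get $\bar\alpha\beta=0$ and $\dbar_B^*\beta=0$. Hence
$F_B^{0,2}=0$ and $\dbar_B\alpha=0$. Integrating \eqref{k3} gives
\[
   \|\alpha\|^2-\|\beta\|^2=\tfrac12t\,\omega^2-2\pi\,\ell\cdot\omega>0 .
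\]
So the holomorphic section $\alpha$ is non-zero on a dense open set, and
$\bar\alpha\beta=0$ forces $\beta=0$. The divisor of $\alpha$ has integral
class $\ell$.
\end{proof}

\begin{Lemma}\label{one}
For $\ell=0$ and $t=1$ there is exactly one solution up to gauge, and it is
non-degenerate.
\end{Lemma}

\begin{proof}
Take $\LL$ trivial. Then $(B,\alpha,\beta)=(d,1,0)$ is a solution. We use
the following observation twice. If $u$ is a real function and $b$ is an
imaginary $1$-form with $b^{0,1}=-\dbar u$, then
\begin{equation}\label{laplace}
   b=\partial u-\dbar u,\qquad
   i\Lambda\,db=-2i\Lambda\partial\dbar u=d^*du .
\end{equation}

Consider any solution, with $B=d+b$. By Lemma~\ref{section}, $\beta=0$ and
$\alpha$ is a non-zero holomorphic section. Its divisor has area
$\ell\cdot\omega=0$, so $\alpha$ vanishes nowhere. After a gauge
transformation, $\alpha=e^u$ with $u$ real. Now $\dbar_B\alpha=0$ says that
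$b^{0,1}=-\dbar u$, and \eqref{k3} becomes
\[
   d^*du=1-e^{2u}.
\]
At a maximum of $u$ the left side is non-negative, so $u\le0$ everywhere.
A minimum gives $u\ge0$ in the same way. Hence $u=0$ and $b=0$.

At $(d,1,0)$, the linearised equations for a variation $(b,\xi,\gamma)$ of
$(B,\alpha,\beta)$ are
\[
   \dbar\xi+b^{0,1}+\dbar^*\gamma=0,\qquad
   \dbar b^{0,1}=\gamma,\qquad
   i\Lambda\,db=-2\operatorname{Re}\xi .
\]
The first two give $\gamma+\dbar\dbar^*\gamma=0$, so $\gamma=0$. The
tangent vectors to the gauge orbit are $(-i\,dv,iv,0)$ with $v$ a real
function. Subtracting one of them, we may assume that $\xi$ is real. Since
$b^{0,1}=-\dbar\xi$, the third equation and \eqref{laplace} give
$d^*d\xi+2\xi=0$. Hence $\xi=0$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{effective}]
We count the solutions for $\s=\s_{X'}$ in two ways. If $b_+=1$, define
signs using the component of the positive cone that contains both $\omega$
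and $\omega'$.

Let $(g',\eps'_1)$ be the pair constructed above from $X'$, with $t=1$. The
number \eqref{kdisc} is then $-(\omega')^2$, so this pair is admissible,
and it is negative if $b_+=1$. By Lemma~\ref{one} it has exactly one
solution up to gauge, and that solution is non-degenerate.

Next write $\s=\s_X+\ell$, and let $(g,\eps_t)$ be the pair constructed
from $X$, with $t$ so large that \eqref{kdisc} is negative. This pair is
also admissible, and negative if $b_+=1$. If it had no solution,
Theorem~\ref{parity} would give $1\equiv0\pmod2$. So it has a solution, and
by Lemma~\ref{section} the class $\ell=\s_{X'}-\s_X$ is effective on $X$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
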